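# Monotonic transverse narrowing of nucleon generalized parton distributions under hard gluon evolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the leading-order evolution equation for valence generalized parton distributions (GPDs) in the DGLAP region at arbitrary skewness. We prove that its Green function is strictly totally positive of order two in the evolution time and the momentum fraction of the parent quark. A ratio of GPDs with a positive denominator, monotonic in $x$ at the initial scale, is therefore monotonic in the scale at every fixed $x$. At zero skewness this persists at NLO and NNLO, on any range $x\ge x_{\min}$, if the initial coupling is small enough. In the light-front quark model, leading-order evolution shrinks the transverse radii of up and down quarks at every $x$ and every scale, and we obtain the asymptotic rate.

## I. INTRODUCTION

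In quantum chromodynamics (QCD), factorization separates a hard process into a perturbative coefficient and a parton distribution. The dependence of the latter on the resolution scale $\mu$ obeys the DGLAP equation [1]. For exclusive processes the relevant distributions are the GPDs, which depend on the momentum fraction $x$, the skewness $\xi$ and the momentum transfer $t$ [2]. At $\xi=0$ they give the quark density in the impact parameter $b$ [3]. Models specify this density at a low scale $\mu_0$, so a comparison with experiment requires knowing how evolution deforms it.

Sharma [4], following Dehghani [5], evolved the zero-skewness GPDs of the light-front quark model (LFQM) of Gutsche *et al.* [6]. That leading-order (LO) numerical study found that the density at the center of the nucleon grows over $\mu=2,10,100$ GeV. Recent model studies also evolve their GPDs numerically [7]. Diehl and Kugler [8] found numerically that a non-singlet $t$-slope at $x=\xi$ decreases with $\mu$. Exact solutions in conformal partial waves are known [9], as is the positivity of the LO evolution operator (see, e.g., [10]), but neither fixes the direction of such changes.

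The closest analytic result is due to Diehl, Feldmann, Jakob and Kroll [11]. They showed that $\langle b^2\rangle_x$ decreases with $\mu$ provided that it is a decreasing function of $x$ *at that same scale*. This is a hypothesis on the unknown solution. We will see that evolution need not preserve it, and that it fails in the LFQM.

In this work we remove that hypothesis and extend the conclusion to nonzero skewness and to all monotonic ratios. Write any non-singlet GPD as $f(x,\mu)=\int_x^1G(x,z;\mu)f(z,\mu_0)\,dz$. Our main result is

$$
G>0,\qquad \frac{\partial^2\ln G}{\partial\ln\mu^2\,\partial z}>0 , \tag{1}
$$

which is strict total positivity of order two [12]. We prove Eq. (1) in two settings:

- **(A)** At LO, for all $0\le\xi<x<z\le1$, all $\mu>\mu_0$ and any positive coupling.
- **(B)** At NLO and NNLO for $\xi=0$, for all $x_{\min}\le x<z\le1$ and all $\mu>\mu_0$. Here $x_{\min}>0$ is arbitrary, and $\alpha_s(\mu_0)$ must lie below a positive threshold that depends on it.

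To our knowledge Eq. (1) is new even for ordinary parton distributions. It does not follow from positivity of the splitting kernel. For one-sided stable processes, which also have positive kernels, it fails when the index exceeds $1/2$ [13].

Section II recalls the model and Sec. III constructs the Green function. Statements (A) and (B) are proved in Secs. IV and V. Section VI gives the consequences in impact parameter space, and Sec. VII concludes.

## II. GPDS IN THE LIGHT-FRONT QUARK-DIQUARK MODEL

The LFQM describes the nucleon as a quark and a scalar diquark, with two soft-wall wave functions of scale $\kappa$ and parameters $N_i,a_i,b_i$. Put $y=\ln(1/x)$. At $\xi=0$ the overlaps are [6,14]

$$
\begin{aligned}
H^q&\propto x^{2a_1}(1-x)^{2b_1+1}\Big[1+\Sigma\Big(\frac1y+\frac t{4\kappa^2}\Big)\Big]e^{ty/4\kappa^2},\\
E^q&\propto x^{a_1+a_2-1}(1-x)^{b_1+b_2+2}\,e^{ty/4\kappa^2},\\
\Sigma&=\Big(\frac{\kappa N_2}{M_NN_1}\Big)^2x^{2(a_2-a_1-1)}(1-x)^{2(b_2-b_1+1)} .
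\end{aligned}\tag{2}
$$

For definiteness we use the form-factor fit of Ref. [14]. It has $a_1^d=0.2$ and

$$
\Sigma_u=C_u\,x^{-0.57}(1-x)^{0.64},\qquad \Sigma_d=C_d\,x^{0.1}(1-x)^{-0.4},\qquad 0<C_{u,d}<10^{-3}.
$$

Let $\eta=\Sigma/(y+\Sigma)$, $v=\kappa^2b^2/y$ and $q(x,\mu)=H^q(x,t=0,\mu)$. The two-dimensional Fourier transform of $H^q$ gives

$$
\frac{q(x,b,\mu_0)}{q(x,\mu_0)}=\frac{\kappa^2}{\pi y}(1-\eta+\eta v)e^{-v},\qquad
\langle b^2\rangle_x=\frac{(1+\eta)y}{\kappa^2}. \tag{3}
$$

The fraction of quarks outside the radius $b$ is $T=(1+\eta v)e^{-v}$. With $\Sigma'=d\Sigma/dy$, we find

$$
\kappa^2\partial_y\langle b^2\rangle_x=1+\eta^2+(1-\eta)^2\Sigma',\qquad
y\,\partial_yT=ve^{-v}\big[\eta v+(1-\eta)^2(1+\Sigma')\big]. \tag{4}
$$

For the up quark $\Sigma'>0$, so both derivatives are positive. The same holds for the transform $e^q(x,b)$ of $E^q$, whose normalized profile is Eq. (3) with $\Sigma=0$.

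For the down quark $\eta y\le\min(y,\Sigma)\le1$, so

$$
(1-\eta)^2\Sigma'=\eta(1-\eta)\,\frac{y\Sigma'}{\Sigma}\ge-\eta(1-\eta)(0.1y+0.4)\ge-0.2 .
$$

Hence $\langle b^2\rangle_x$ is strictly decreasing in $x$ at the initial scale for both flavors.

## III. DGLAP EVOLUTION AT ARBITRARY SKEWNESS

Define $\tau=(C_F/2\pi)\int_{\mu_0^2}^{\mu^2}\alpha_s\,d\ln\mu'^2$. For $x>\xi$, a non-singlet GPD $f=H,E$ obeys [2]

$$
\partial_\tau f(x)=\lim_{\epsilon\to0}\Big\{\int_{x+\epsilon}^1V(x,z)f(z)\,dz+[2\ln\epsilon+c(x)]f(x)\Big\}, \tag{5}
$$

$$
V(x,z)=\frac{x^2+z^2-2\xi^2}{(z-x)(z^2-\xi^2)}=\frac2{z-x}-\frac{x+z}{z^2-\xi^2},\qquad
c(x)=\frac32-\ln(x^2-\xi^2).
$$

At $\xi=0$ this is the equation used in Ref. [4].

Fix $x>\xi$. The Green function $g(z)=G_\tau(x,z)$ is the solution of the transposed equation

$$
\partial_\tau g(z)=\lim_{\epsilon\to0}\Big\{\int_x^{z-\epsilon}g(u)V(u,z)\,du+[2\ln\epsilon+c(z)]g(z)\Big\} \tag{6}
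$$

that tends to $\delta(z-x)$ as $\tau\to0$. Indeed, Eqs. (5) and (6) make $\int G_{\tau-\tau'}(x,z)f(z,\tau')\,dz$ independent of $\tau'$.

We first sum the soft emissions. Let $j_a(s)=s^{a-1}/\Gamma(a)$, and let $I^a$ denote convolution with $j_a$. Define

$$
\ell g(z)=\lim_{\epsilon\to0}\Big\{\int_x^{z-\epsilon}\frac{g(u)\,du}{z-u}+g(z)\ln\epsilon\Big\}.
$$

The integral representation of the digamma function gives $\ell j_a=(\partial_a-\gamma_E)j_a$. The soft part $2\ell$ of Eq. (6) therefore generates $e^{-2\gamma_E\tau}I^{2\tau}$.

To commute the remaining terms through $I^a$, set $\rho_\pm=(u\pm\xi)/(z\pm\xi)$. With $I^a$ acting on functions of $z>u$,

$$
\begin{aligned}
j_a(z-u)\ln\rho_\pm&=I^a\Big[\frac{\rho_\pm^a-1}{z-u}\Big],\\
\frac{j_{a+1}(z-u)}{z\pm\xi}&=I^a\Big[\frac{\rho_\pm^a}{z\pm\xi}\Big],\qquad
\frac{j_{a+2}(z-u)}{z\pm\xi}=I^a\Big[\frac{1-\rho_\pm^{a+1}}{a+1}\Big].
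\end{aligned}\tag{7}
$$

The first two identities follow by expanding in $z-u$, using $I^aj_k=j_{a+k}$, and continuing analytically to all $z>u$. The third follows from the second.

Now write $g=I^{2\tau}[e^{\tau\tilde c(x)}\delta(z-x)+\chi_\tau(z)]$, where $\tilde c=c-2\gamma_E$. Using $u+z=2z-(z-u)$ and Eq. (7), we reduce Eq. (6) to

$$
\partial_\tau\chi(z)=e^{\tau\tilde c(x)}n_{2\tau}(x,z)+\tilde c(z)\chi(z)+\int_x^z\chi(u)\,n_{2\tau}(u,z)\,du,\qquad\chi_0=0, \tag{8}
$$

$$
n_a(u,z)=\sum_\pm\Big[\frac{\rho_\pm^a-1}{z-u}-\frac{\rho_\pm^a}{z\pm\xi}\Big]+\frac{\rho_+^{a+1}-\rho_-^{a+1}}{2\xi(a+1)} .
$$

At $\xi=0$ the last term is understood as a limit.

The kernel $n_a$ is smooth for $a\ge0$ and $x\le u\le z\le1$. Thus Eq. (8) is a linear differential equation with bounded operators in each space $C^k[x,1]$. Its iteration series converges for every $\tau$, and $\chi$ is smooth in $(\tau,z)$. Putting $s=z-x$ and integrating once by parts, we obtain

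$$
\begin{aligned}
G_\tau(x,z)&=\frac{s^{2\tau-1}}{\Gamma(2\tau)}F(\tau,z),\\
F(\tau,z)&=e^{\tau\tilde c(x)}+\frac s{2\tau}\Big[\chi_\tau(x)+s\int_0^1(1-\theta)^{2\tau}\chi_\tau'(x+\theta s)\,d\theta\Big].
\end{aligned}\tag{9}
$$

Since $\chi_0=0$, the function $F$ is smooth on all of $[0,\infty)\times[x,1]$. It satisfies $F(\tau,x)>0$ and $F(0,z)=sV(x,z)/2>0$.

## IV. TOTAL POSITIVITY OF THE GREEN FUNCTION

We prove (A) in two steps. We first establish it for two gluon emissions, and then show that further evolution cannot destroy it.

At fixed $z>x$, Eq. (9) can be expanded as $G=\tau V[1+\tau R/2+O(\tau^2)]$. The second coefficient is the iterated kernel,

$$
RV=\lim_{\epsilon\to0}\Big\{\int_{x+\epsilon}^{z-\epsilon}V(x,u)V(u,z)\,du+[4\ln\epsilon+c(x)+c(z)]V(x,z)\Big\}.
$$

Let $X,U,Z$ stand for $x^2-\xi^2$, $u^2-\xi^2$, $z^2-\xi^2$. Then

$$
Z\,V(x,u)V(u,z)=\frac{U+X+Z+XZ/U}{(u-x)(z-u)} .
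$$

By partial fractions, its integral is, up to terms that vanish with $\epsilon$,

$$
\frac{4(X+Z)}s\ln\frac s\epsilon-s-\frac1{2\xi}\Big[(x+\xi)(z+\xi)\ln\frac{z-\xi}{x-\xi}-(x-\xi)(z-\xi)\ln\frac{z+\xi}{x+\xi}\Big].
$$

Introduce the variables

$$
p_1=\frac s{x-\xi}\ \ge\ p_2=\frac s{x+\xi},\qquad P_i=\frac{p_i}{1+p_i},\qquad
\Pi=(1+p_1)(1+p_2),\qquad\omega=\frac\Pi{1+\Pi}.
$$

The result takes the form

$$
R=3+\ln\frac{p_1^2p_2^2}{\Pi}-\omega\,(P_1P_2+\Phi), \tag{10}
$$

$$
\Phi=\int_0^1\varphi'\big(\theta p_1+(1-\theta)p_2\big)\,d\theta,\qquad\varphi(p)=\frac{p^2\ln(1+p)}{1+p},
$$

which also holds at $\xi=0$. Since $s\partial_z=p_1\partial_{p_1}+p_2\partial_{p_2}$, we get, with $S=P_1+P_2$,

$$
s\partial_zR=2+(2-S)(1-\omega P_1P_2)-\omega(1-\omega)S\,(P_1P_2+\Phi)-\omega\,s\partial_z\Phi . \tag{11}
$$

The second term is nonnegative. To bound the last two, put $P=p/(1+p)$ and note that

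$$
0\le\varphi'(p)\le P^2-\ln(1-P),\qquad
0\le p\varphi''(p)=\frac{p^3+4p^2+2p\ln(1+p)}{(1+p)^3}\le6P^2-5P^3\le\frac{32}{25}.
$$

The quantity $s\partial_z\Phi$ is an average of $p\varphi''$, so it is at most $32/25$. Moreover $\Phi\le\varphi'(p_1)$, and

$$
\omega(1-\omega)S\le(1-P_1)(1-P_2)(1+P_2)\le1-P_1 .
$$

The third term of Eq. (11) therefore has magnitude at most $(1-P_1)[2P_1^2-\ln(1-P_1)]\le8/27+1/e$. Altogether,

$$
s\partial_zR\ \ge\ 2-\frac8{27}-\frac1e-\frac{32}{25}\ >\ \frac1{20}. \tag{12}
$$

For the second step we use a maximum principle, in the spirit of monotone Markov processes [15]. Let $g>0$ and $h$ be solutions of Eq. (6), smooth for $z>x$ and integrable at $z=x$. The virtual terms cancel in the equation for $w=h/g$:

$$
\partial_\tau w(z)=\int_x^z g(u)\,\frac{V(u,z)}{g(z)}\,[w(u)-w(z)]\,du . \tag{13}
$$

This cancellation also underlies Ref. [11]. The integrand tends to $-2w'(z)$ as $u\to z$, and its $z$-derivative is integrable. At any point where $w'(z)=0$, differentiation therefore gives

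$$
\partial_\tau w'(z)=-\int_x^z g(u)\,\partial_z\Big[\frac{V(u,z)}{g(z)}\Big][w(z)-w(u)]\,du . \tag{14}
$$

The right side is strictly positive if $w$ is nondecreasing and nonconstant on $(x,z)$, and if

$$
\partial_z\big[V(u,z)/g(z)\big]<0\qquad\text{for all }x<u<z. \tag{15}
$$

Take $g=G$ and $h=\partial_\tau G$, and define

$$
m(\tau,z)=s\,\partial_z\partial_\tau\ln G=2+s\,\partial_z\partial_\tau\ln F .
$$

As long as $F>0$, this function is continuous up to $\tau=0$ and $z=x$. It satisfies $m(\tau,x)=2$, and $m(0,z)=s\partial_zR/2>0$ by Eq. (12). Hence $F$ and $m$ are positive on $[x,1]$ for small $\tau$.

Suppose that one of them first vanishes at a finite time $\tau_*$. For $\tau<\tau_*$,

$$
s\,\partial_z\ln\frac{G_\tau(x,z)}{V(x,z)}=\int_0^\tau m(\tau',z)\,d\tau'>0 . \tag{16}
$$

Thus $G_{\tau_*}/V$ is nondecreasing in $z$. It is positive near $z=x$, so $F(\tau_*,z)>0$ everywhere. It must then be $m(\tau_*,\cdot)\ge0$ that vanishes, at some $z_*>x$.

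For $x<u<z$ we can factorize

$$
\frac{V(u,z)}{G_{\tau_*}(x,z)}=\frac{z-x}{z-u}\cdot\frac{u^2+z^2-2\xi^2}{x^2+z^2-2\xi^2}\cdot\frac{V(x,z)}{G_{\tau_*}(x,z)} .
$$

All three factors are positive. The first two have negative $z$-derivatives and the third is nonincreasing, so Eq. (15) holds. The function $w$ is nondecreasing, and it is nonconstant because $m=2$ at $z=x$. Equation (14) now gives $\partial_\tau m(\tau_*,z_*)>0$. This is impossible for a function that is positive before $\tau_*$ and zero at $\tau_*$.

Therefore $F>0$ and $m>0$ at all times, which proves (A).

## V. EVOLUTION BEYOND THE LEADING ORDER

We now take $\xi=0$ and a fixed number of flavors. Through NNLO, the $\overline{\rm MS}$ non-singlet splitting functions have the form [16]

$$
P(x)=\frac{A}{(1-x)_+}+B\,\delta(1-x)+\sum_kd_k(x)\ln^k(1-x). \tag{17}
$$

The sum is finite, the $d_k$ are analytic on $(0,1]$, and all coefficients are polynomials in $\alpha=\alpha_s$. We use only this form and the LO limit, so the proof covers any further order with the same structure.

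Set $d\tau=(A/2)\,d\ln\mu^2$, which reduces at LO to the earlier definition. Write $G=K_\tau(y)/z$, where now $y=\ln(z/x)\le Y=\ln(1/x_{\min})$. Then

$$
\partial_\tau K=L_{\alpha(\tau)}K,\qquad L_\alpha=2\ell+c_\alpha+r_\alpha*{} ,
$$

where $\ell$ and the convolution $*$ act in $y$, and $c_\alpha$ is a constant. The operators $L_\alpha$ commute with one another. The emission kernel is $\nu_\alpha=2/y+r_\alpha$, with LO limit

$$
\nu_0(y)=\frac{1+e^{-2y}}{1-e^{-y}}=1+e^{-y}+2\sum_{k\ge2}e^{-ky}. \tag{18}
$$

By Eq. (17), all derivatives $(y\partial_y)^i\partial_\alpha^kr_\alpha$ are $O(y^{-1/2})$ on $(0,Y]$, uniformly for small $\alpha$.

We first need continuity in the initial coupling $\alpha_0=\alpha_s(\mu_0)$. Define

$$
\bar r=\int_0^1r_{\alpha(\theta\tau)}\,d\theta,\qquad
\Lambda=\sum_{k\ge1}\frac{\tau^{k-1}\bar r^{*k}}{k!},\qquad
C=\int_0^\tau(c_{\alpha(\tau')}-2\gamma_E)\,d\tau' .
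$$

Exponentiation gives $K=e^C(j_{2\tau}+\tau j_{2\tau}*\Lambda)=j_{2\tau}F$, with

$$
F=e^C\Big\{1+\frac y2\Lambda(y)+\tau y\int_0^1\theta^{2\tau-1}\big[\Lambda(y-\theta y)-\Lambda(y)\big]d\theta\Big\}. \tag{19}
$$

The operator $1+y\partial_y$ obeys the Leibniz rule on convolutions, and the $k$-fold convolution of $y^{-1/2}$ is $\pi^{k/2}j_{k/2}$. The series for $\Lambda$ therefore converges and is $O(y^{-1/2})$, together with all its derivatives under $y\partial_y$, $\partial_\tau$ and $\partial_{\alpha_0}$. It follows that every $(y\partial_y)^i\partial_\tau^kF$ is jointly continuous in $(\alpha_0,\tau,y)$, including where these variables vanish. The derivatives with $i\ge1$ are zero at $y=0$.

Now define

$$
m=y\,\partial_y\partial_\tau\ln K,\qquad
m_\alpha=y\,\partial_y\frac{L_\alpha K}{K}=m+y\,\partial_y\frac{(r_\alpha-r_{\alpha(\tau)})*K}{K}.
$$

For $\tau\ge1$, and while $F>0$, the function $m_\alpha$ is also jointly continuous and equals 2 at $y=0$. Consider the following inequalities for $0\le y\le Y$ and $0\le\alpha\le\alpha_0$:

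1. $F>0$ and $m>0$ for $0\le\tau\le1$.
2. $m_\alpha>0$ at $\tau=1$.
3. $y\nu_\alpha>0$ and $y^2(\ln\nu_\alpha)''>0$.
4. $y\,\partial_y\ln(K_1/\nu_\alpha)>0$.

At $\alpha_0=0$, the first two were proved in Sec. IV and the fourth follows from Eq. (16). The third holds because Eq. (18) is a positive sum of distinct exponentials; its two expressions tend to 2 and 1 as $y\to0$. By compactness, all four hold for sufficiently small $\alpha_0$.

It remains to treat $\tau>1$. Asymptotic freedom keeps $\alpha(\tau)$ in $[0,\alpha_0]$. Suppose that $F$ or some $m_\alpha$ first vanishes at $\tau_*>1$. Until then $m=m_{\alpha(\tau)}>0$, so $K_{\tau_*}/K_1$ is nondecreasing in $y$. Hence $F$ is still positive at $\tau_*$. By inequalities 3 and 4, for $0<u<y$,

$$
(\ln K_{\tau_*})'(y)\ge(\ln K_1)'(y)>(\ln\nu_{\alpha(\tau_*)})'(y)\ge(\ln\nu_{\alpha(\tau_*)})'(y-u).
$$

This is Eq. (15) for the kernel $\nu_{\alpha(\tau_*)}(y-u)$.

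Because the generators commute, $h=L_\alpha K$ at fixed $\alpha$ solves the same equation as $K$. The derivation of Eq. (14) applies unchanged, since the extra logarithms are integrable. It gives $\partial_\tau m_\alpha>0$ at the first zero, which is a contradiction. This proves (B).

## VI. EVOLVED GPDS IN IMPACT PARAMETER SPACE

Consider two inputs $f_0(z)\ge0$ and $\lambda(z)f_0(z)$, integrable on $(x,1)$ and bounded near $x$, with $f_0$ of nonzero integral. The ratio $\bar\lambda(x,\tau)$ of the evolved distributions is the average of $\lambda$ in the probability density $W(z)\propto G_\tau(x,z)f_0(z)$. With $w=\partial_\tau\ln G$,

$$
\partial_\tau\bar\lambda=\frac12\iint W(z)W(z')\,[\lambda(z)-\lambda(z')]\,[w(z)-w(z')]\,dz\,dz' . \tag{20}
$$

By Eq. (1), $w$ is strictly increasing. We conclude that, in both settings (A) and (B), *a ratio that is nonincreasing in $x$ at the initial scale is nonincreasing in $\mu$ at every fixed $x$.* The decrease is strict unless $\lambda$ is constant under $W$. Increasing ratios behave in the opposite way.

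This condition cannot be weakened if the conclusion is to hold for all $f_0$. If a continuous $\lambda$ has $\lambda(z_1)<\lambda(z_2)$ with $x<z_1<z_2$, an input concentrated near these two points makes Eq. (20) positive.

The evolution kernel does not depend on $t$, so it acts at each $b$ separately. Taking $f_0=q(z,\mu_0)$ and $\lambda=\langle b^2\rangle_z$, and using Sec. II, we obtain for both flavors of the LFQM at LO

$$
\frac{\partial\langle b^2\rangle_x}{\partial\ln\mu^2}<0\qquad\text{for all }0<x<1,\ \mu>\mu_0 . \tag{21}
$$

For $u(x,b)$, $e^u(x,b)$ and $e^d(x,b)$, Eq. (4) gives more. The fraction lying outside *every* radius $b>0$ decreases strictly with $\mu$. The normalized central density, initially $\kappa^2/[\pi(y+\Sigma)]$, increases strictly.

At nonzero skewness, consider the double-distribution ansatz [17] built on $f_0(\beta)e^{tB(\beta)}$, with $f_0>0$ and $B$ decreasing. The function $E^q$ of Eq. (2) has this form up to its sign. For $z>\xi$ and profile parameter $n>0$, the weight of $\beta$ depends on $z$ through

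$$
[z+\xi-(1+\xi)\beta]_+^n\,[(1-\xi)\beta-z+\xi]_+^n ,
$$

where $[\,\cdot\,]_+$ denotes the positive part. Each factor is a log-concave function of $z-(1\pm\xi)\beta$. The product is therefore totally positive of order two, and averaging with it preserves monotonicity [12]. So the input slope $\partial_t\ln f$, an average of $B(\beta)$, is nonincreasing in $z$. By Eq. (20), the LO evolved slope is nonincreasing in $\mu$ for every $x>\xi$ and $t\le0$. This passes to the line $x=\xi$, which determines the imaginary part of the LO Compton amplitude, whenever $f$ and $\partial_tf$ are continuous there and $f\ne0$.

We next show that Eq. (21) does not follow from the criterion of Ref. [11]. From here on we work at LO and $\xi=0$, with $y=\ln(1/x)$. Let $q_0(u)$ be the input density as a function of $u=\ln(1/z)$. The parent quark has weight $q_0(u)K_\tau(y-u)$ on $0<u<y$.

For the down quark, $q_0(u)=O(e^{-0.4u})$ at large $u$. By Eq. (16), $J=K_\tau/\nu_0$ is increasing. Since $\nu_0\ge1$, the total weight for $y>3$ is at least $J(y-2)\int_0^2q_0$. The range $2<u<y-1$ contributes at most $J(y-2)\nu_0(1)\int_0^\infty uq_0$ to the first moment, and the contribution of $u>y-1$ vanishes as $y\to\infty$. Using $1+\eta\le2$, we find

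$$
\limsup_{x\to0}\ \kappa^2\langle b^2\rangle_x\le4+2\nu_0(1)\,\frac{\int_0^\infty uq_0\,du}{\int_0^2q_0\,du}\qquad\text{for every }\tau>0. \tag{22}
$$

At fixed $x$, however, $\kappa^2\langle b^2\rangle_x\to(1+\eta)y$ as $\tau\to0$. This exceeds the bound (22) if $x$ is chosen small enough. For all sufficiently small $\tau>0$ the radius is therefore *not* a decreasing function of $x$, although it continues to decrease with $\mu$.

Finally, we determine the behavior at large scales. Differentiating the Laplace transform of $K$ gives the standard identity for convolution semigroups,

$$
yK=\tau\,k*K,\qquad k(y)=y\nu_0(y)=\frac{ye^{-y/2}\cosh y}{\sinh(y/2)} .
$$

Here $k(0)=2$ and

$$
\frac{k'}k=-\frac12+\tanh y-\frac12\Big[\coth\frac y2-\frac2y\Big].
$$

The bracket lies between 0 and $\tanh(y/2)$, so $|k'|\le k/2$. From $(yK)'=2\tau K+\tau k'*K$ we get $|(\ln K)'-(2\tau-1)/y|\le1/2$. Fixing the normalization from Eq. (9), we obtain

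$$
K_\tau(y)=\frac{e^{\tau(3/2-2\gamma_E)}\,y^{2\tau-1}}{\Gamma(2\tau)}\,e^{\vartheta_\tau(y)},\qquad
\vartheta_\tau(0)=0,\quad|\vartheta_\tau'|\le\tfrac12 . \tag{23}
$$

The prefactor is the familiar soft-gluon approximation [1], and Eq. (23) bounds its error uniformly in the scale.

Suppose that $q_0(u)\sim{\rm const}\times u^\sigma$ with $\sigma>-1$, and that $\eta\to\eta_1$ as $u\to0$. By Eq. (23), the variable $\zeta=2\tau u/y$ has a density proportional to $\zeta^\sigma(1-\zeta/2\tau)^{2\tau-1}$, times a uniformly bounded factor that tends to 1. Dominated convergence gives $\langle\zeta\rangle\to\sigma+1$. At fixed $x$ and $\mu\to\infty$, with one-loop running,

$$
\langle b^2\rangle_x\sim\frac{(1+\eta_1)(\sigma+1)\ln(1/x)}{2\kappa^2\tau},\qquad
\tau=\frac{2C_F}{\beta_0}\ln\frac{\alpha_s(\mu_0)}{\alpha_s(\mu)} . \tag{24}
$$

Equation (23) also shows that $K_\tau\to0$ uniformly on bounded ranges of $y$. Hence $q(x,b=0,\mu)\to0$ at every fixed $x$. The growth of the absolute central density seen in Ref. [4] is confined to a finite range of scales, whereas the narrowing (21) holds at all of them.

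## VII. SUMMARY AND CONCLUSION

We have proved that the Green function of LO non-singlet evolution is strictly totally positive of order two in the scale and the parent momentum fraction, throughout the DGLAP region and at every skewness. The direction in which a monotonic ratio evolves can thus be read from the input alone. This applies to transverse radii and $t$-slopes, and equally to flavor ratios such as $d_v/u_v$. In the LFQM, the mean squared radii of both flavors decrease at every $x$ and fall asymptotically as $1/\ln\ln\mu$.

At zero skewness the same ordering holds at NLO and NNLO for small initial coupling. We have not computed the threshold coupling, so we do not claim that extension for $\mu_0\simeq0.3$ GeV. The singlet sector and the region $|x|<\xi$ are left for future work.
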